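\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathbb H}
\newcommand{\XX}{\mathbb X}
\newcommand{\UU}{\mathbb U}
\newcommand{\Xo}{\mathbf X_0}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\CN}{C_{\mathcal N}}
\newcommand{\CT}{C_{\mathrm T}}
\newcommand{\CS}{C_{\Sigma}}
\newcommand{\ii}{\mathrm i}
\newcommand{\rD}{\mathrm D}
\newcommand{\rN}{\mathrm N}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\bh}{\boldsymbol h}
\newcommand{\bt}{\boldsymbol t}
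\newcommand{\bu}{\mathbf u}
\newcommand{\tr}{\boldsymbol\gamma}
\newcommand{\one}{\mathbf 1}
\newcommand{\dx}{\,\mathrm dx}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\DtN}{DtN}

\title{Optimal and two-sided stability of skeleton integral equations for Helmholtz transmission problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gr\"a{\ss}le, Hiptmair, and Sauter bound the stability constant $\CT$ of Helmholtz transmission problems with $L^\infty$ coefficients by a geometry-dependent multiple of the norm $\CN$ of the volume solution operator. This paper determines the optimal form of that estimate and proves a converse. In natural energy norms, the supremum of $\CT$ over all partitions equals $(\CN^2+\CN(\CN^2-1)^{1/2})^{1/2}$ for every medium and wavenumber. The equivalence with skeleton integral equations needs no regularity of the subdomains and no auxiliary uniqueness assumption, and it includes the variational formulation of the first kind. Conversely, if the skeleton strictly encloses the scatterer, then $\CT\le K$ on a frequency window of relative width $K^{-2}$ implies $\CN\lesssim K^2$. The exponent $2$ is optimal.
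\end{abstract}

\section{Introduction}

Skeleton integral equations (SIE) reduce the scattering of time-harmonic waves by a composite medium to equations for the Cauchy data on the interfaces. Their use at high frequencies requires a quantitative comparison of the stability of the reduced and the original problem. The model in this paper is
\begin{equation}\label{eq:helm}
-\Div(\A\nabla u)+s^2pu=F\quad\text{in }\Omega,\qquad
\partial_ru+su=o(r^{(1-n)/2})\quad\text{as }r=|x|\to\infty,
\end{equation}
with Dirichlet, Neumann, or mixed boundary conditions on an open set $\Omega\subset\R^n$, $n\ge2$, with bounded complement. The standing assumptions are those of \cite{GHS}.
\begin{enumerate}[label=\textbf{(C\arabic*)}]
\item The wavenumber $s$ belongs to $\C^*_{\ge0}\coloneqq\{z\in\C\setminus\{0\}:\Re z\ge0\}$.
\item The real symmetric matrix $\A$ and the real scalar $p$ are measurable with $0<a_{\min}\le\A\le a_{\max}$ and $0<p_{\min}\le p\le p_{\max}$.
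\item The \emph{scatterer} $\cO\coloneqq\supp(\mathbb I-\A)\cup\supp(1-p)\cup(\R^n\setminus\Omega)$ lies in the open ball $B_R$, and sources are supported in $\overline{B_R}$.
\end{enumerate}
Given a partition of $\Omega$ into an unbounded set $\Omega_0$ and bounded sets $\Omega_1,\Omega_2,\dots$, the \emph{transmission problem} seeks a piecewise solution $u$ of \eqref{eq:helm} with $F=0$ whose jumps and boundary values are prescribed by data $\bg$ on the skeleton $\Sigma=\bigcup_j\partial\Omega_j$. Let $\CN(s)$ and $\CT(s)$ denote the norms of the maps $F\mapsto u$ and $\bg\mapsto u$.

Gr\"a{\ss}le, Hiptmair, and Sauter \cite{GHS} extend the SIE of \cite{FHS} from $\Re s>0$ to all of $\C^*_{\ge0}$. Their guiding principle is the equivalence of the well-posedness of \eqref{eq:helm} and of the SIE. Their main result \cite[Thm.~5.1]{GHS} concerns finite Lipschitz partitions. It supposes uniqueness for \eqref{eq:helm} and for one auxiliary full-space problem per subdomain. It proves that the transmission problem is equivalent to a multi-trace and a single-trace equation and that
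\begin{equation}\label{eq:old}
\CT(s)\le C_{\mathrm{ap}}\max\{1,|s|^{-1}\}\,(1+\CN(s))
\end{equation}
in their norms, where $C_{\mathrm{ap}}$ depends on the partition and the coefficients. The variational single-trace formulation of the first kind is not covered and can be singular for $\Re s=0$ \cite[Rem.~5.7]{GHS}. No estimate in the opposite direction is given.

\medskip\noindent\textbf{Main results and literature review.}
This paper makes the equivalence quantitative in both directions.
\begin{enumerate}[label=(\alph*)]
\item Theorem~\ref{thm:main} holds for finite or countable partitions into \emph{arbitrary open sets}, has no auxiliary uniqueness assumption, and includes the first-kind formulation. In the energy norms of Section~\ref{sec:prelim}, it replaces \eqref{eq:old} by the identity
\begin{equation}\label{eq:new}
\sup_{\text{partitions}}\CT(s)=\Big(\CN(s)^2+\CN(s)\sqrt{\CN(s)^2-1}\Big)^{1/2}\le\sqrt2\,\CN(s)
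\end{equation}
for every medium and every $s\in\C^*_{\ge0}$.
\item Theorem~\ref{thm:converse} is a wavenumber-explicit converse on the imaginary axis. If $\Omega_0$ has a positive distance $d$ from the scatterer, then
\begin{equation}\label{eq:conv}
\CT(\ii\kappa)\le K\ \text{ for }|\kappa-k|\le k/K^2
\qquad\Longrightarrow\qquad \CN(\ii k)\le C\,(R/d)^2K^2.
\end{equation}
The constant $C$ depends only on $n$. A variant covers $d=0$ for a homogeneous medium in $\Omega_0$. In particular, $\CT$ is polynomially bounded at high frequencies if and only if $\CN$ is.
\item The square in \eqref{eq:conv} is attained by a fixed smooth medium and partition (Theorem~\ref{thm:sharp}). In this example the inverse of the skeleton operator is $O(k)$, while $\CN$ has no polynomial bound. Hence the stability constants of the SIE and of \eqref{eq:helm} are not comparable in general, and a converse has to involve the reconstructed field.
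\item For incident waves of unit power, the worst-case size of the total field is $\CN^{1/2}$ in every medium, up to a small shift of the frequency and a term $(kR)^{1/2}$ (Theorem~\ref{thm:inc}).
\end{enumerate}

Upper bounds for inverse boundary integral operators in terms of a physical solution operator are known for one interface between homogeneous media \cite{HMS} and for arbitrary compact sound-soft obstacles \cite{CS}. The closest work to (a) is that of Claeys \cite{Cla19,Cla23}. For Lipschitz partitions, he uses non-local impedances to obtain a coercive skeleton equation of the form ``identity plus contraction'', and he estimates its coercivity constant through the volume inf-sup constant. The first-kind equation below takes this form after a change of unknowns, so the mechanism behind its coercivity is his. The Galerkin estimate in Theorem~\ref{thm:first} adapts an argument of Cessenat and Despr\'es \cite{CD}. Quotient trace spaces for non-Lipschitz sets come from \cite{CH}, and the removal of low-frequency factors by weighted norms from \cite{Gra}.

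For smooth media, cut-offs far from the trapped set remove the loss due to trapping \cite{Bur,CV}, and a single such cut-off leaves its square root \cite{DV}. These results suggested the example in (c), whose medium goes back to Ralston \cite{Ral}. The proof of (b) combines the Morawetz--Ludwig multiplier \cite{ML,CM} with the relation between spectral projections and the imaginary part of the resolvent familiar from Kato's theory of smooth operators \cite{Kat}. The upper bound in (d) is a classical energy balance. To the best of our knowledge, \eqref{eq:new}, \eqref{eq:conv}, and the lower bound in (d) are new.

\medskip\noindent\textbf{Outline and further contributions.}
Section~\ref{sec:prelim} fixes the spaces and norms. Section~\ref{sec:helm} defines $\CN$ and $\CT$ and characterises $\CT$ by duality. Section~\ref{sec:pot} constructs potentials and Calder\'on operators that exist for all coefficients and wavenumbers. Section~\ref{sec:sie} proves (a) and identifies the only obstruction to the equivalence of well-posedness, namely solutions with vanishing Cauchy data. Section~\ref{sec:conv} proves (b)--(d).

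\section{Preliminaries}\label{sec:prelim}

Set $\theta\coloneqq s/|s|$, $S_r\coloneqq\partial B_r$, and $\Omega_R\coloneqq\Omega\cap B_R$. Scalar products are linear in the first argument, $\one_\omega$ is the indicator function of $\omega$, and $\Im B\coloneqq(B-B^*)/(2\ii)$ for an operator $B$.

A \emph{partition} is a finite or countable family $\Omega_0,\Omega_1,\dots$ of pairwise disjoint open subsets of $\Omega$ that covers $\Omega$ up to a null set and satisfies $\R^n\setminus\Omega_0\subset B_R$. Set $G_j\coloneqq\Omega_j\cap B_R$ and let
\[
\HH\coloneqq H^1\Big(\bigcup\nolimits_jG_j\Big)=\bigoplus\nolimits_jH^1(G_j)
\]
be the broken Sobolev space. Let $\HH_\circ$ be the closure in $\HH$ of the restrictions of $C_c^\infty(\bigcup_j\Omega_j)$. Extension by zero maps $\HH_\circ$ into $H^1(B_R)$, so $\HH_\circ$ embeds compactly into $L^2(\Omega_R)$.

The boundary conditions are encoded in a closed subspace $V\subset H^1(\Omega_R)$ that is invariant under complex conjugation and contains the restrictions of $C_c^\infty(\Omega)$. The choice in \cite{GHS} is $V=H^1_{\Gamma_\rD}(\Omega_R)$. In any case, $\HH_\circ\subset V\subset\HH$ are closed subspaces.

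Let $\Pi_m$ denote the projection onto the spherical harmonics of degree $m\in\mathbb N_0$. The Dirichlet-to-Neumann operator for radiating solutions outside $B_R$ reads
\[
\DtN(s)=-\sum_m\zeta_m(s)\Pi_m,\qquad
R\zeta_m(s)=sR\,\frac{K_{\nu+1}(sR)}{K_\nu(sR)}-m,\qquad\nu=m+\frac n2-1,
\]
with the modified Bessel function $K_\nu$. We use from \cite[Secs.~3--4]{GS} that each $\zeta_m$ is continuous on $\C^*_{\ge0}$ with
\begin{equation}\label{eq:zeta}
\Re\zeta_m(s)\ge0,\qquad\zeta_m(\bar s)=\overline{\zeta_m(s)},\qquad
\Im(s)\Im\zeta_m(s)>0\ \text{ if }\Im s\ne0.
\end{equation}
The recurrence for $K_\nu$ gives $R\zeta_m=m+n-2+(sR)^2/(R\zeta_{m-1}+m-1)$. Hence $|R\zeta_m-(m+n-2)|\le|sR|^2/(m-1)$ for $m\ge2$. Consequently, $\DtN(s):H^{1/2}(S_R)\to H^{-1/2}(S_R)$ is bounded and depends continuously on $s$ in the operator norm.

For $v,w\in\HH$, with piecewise gradients, define
\begin{align*}
(v,w)_0&\coloneqq|s|^2\int_{\Omega_R}p\,v\bar w\dx,\\
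\ell(v,w)&\coloneqq\int_{\Omega_R}\A\nabla v\cdot\nabla\bar w\dx+\theta^2(v,w)_0+\sum_m\zeta_m\,(\Pi_mv,\Pi_mw)_{L^2(S_R)},\\
(v,w)&\coloneqq\int_{\Omega_R}\A\nabla v\cdot\nabla\bar w\dx+(v,w)_0+\sum_m|\zeta_m|\,(\Pi_mv,\Pi_mw)_{L^2(S_R)}.
\end{align*}
The space $\HH$ carries the scalar product $(\cdot,\cdot)$ and the \emph{energy norm} $\|\cdot\|$. The space $L^2(\Omega_R)$ carries $(\cdot,\cdot)_0$ and $\|\cdot\|_0$; the factor $|s|^2$ does not affect operator norms on it. The local energy is
\[
\|v\|_\omega^2\coloneqq\int_\omega\big(\A\nabla v\cdot\nabla\bar v+|s|^2p|v|^2\big)\dx.
\]
Let $P$ and $Q$ be the orthogonal projections of $\HH$ onto $Y\coloneqq\HH_\circ^\perp$ and onto $V$. Since $\HH_\circ\subset V$, they commute and
\begin{equation}\label{eq:Y}
Y=(Y\cap V)\oplus V^\perp.
\end{equation}
Both commute with complex conjugation, which is an isometry of $\HH$.

\section{Helmholtz and transmission problems}\label{sec:helm}

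This section expresses both problems through $P$, $Q$, and the operator $L$ on $\HH$ with $(Lv,w)=\ell(v,w)$. The operators $P$ and $L$ are block diagonal with respect to the partition.

\subsection{The solution operator}

The Cauchy inequality, the symmetry $\ell(v,w)=\ell(\bar w,\bar v)$, and \eqref{eq:zeta} show
\begin{equation}\label{eq:L}
\|L\|\le1,\qquad L^*v=\overline{L\bar v},\qquad
\Re\big(\bar\theta\,\ell(v,v)\big)\ge\Re(\theta)\|v\|^2_{\Omega_R}\ge0.
\end{equation}
Set $\ell_+\coloneqq\ell+(1-\theta^2)(\cdot,\cdot)_0$. All summands of $\ell_+(v,v)=\|v\|_{\Omega_R}^2+\sum_m\zeta_m\|\Pi_mv\|_{L^2(S_R)}^2$ lie in one closed quadrant, whence
\begin{equation}\label{eq:plus}
\|v\|^2\le\sqrt2\,|\ell_+(v,v)|\qquad\text{for all }v\in\HH.
\end{equation}
The weak form of \eqref{eq:helm}, cf.\ \cite[Sec.~3]{GHS}, seeks $u\in V$ with
\begin{equation}\label{eq:weak}
\ell(u,v)=(F,v)\qquad\text{for all }v\in V,
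\end{equation}
where $F\in V$ is the Riesz representative of the source. It is \emph{well posed} if $QL|_V:V\to V$ is bijective. Then $\cN=\cN(s)$ denotes the inverse and $\CN(s)\coloneqq\|\cN(s)\|\ge1$; otherwise $\CN(s)\coloneqq\infty$. This constant does not depend on the partition.

For $f\in L^2(\Omega_R)$, let $\cR(s)f\in V$ solve \eqref{eq:weak} with the right-hand side $(f,v)_0$. As an operator on $L^2(\Omega_R)$, this is $\cR=\iota\cN\iota^*$ with the embedding $\iota:V\to L^2(\Omega_R)$, $\|\iota\|\le1$. The set of well-posed wavenumbers contains $\{\Re s>0\}$ by \eqref{eq:L}. By the continuity of $\DtN$, it is relatively open in $\C^*_{\ge0}$, and $\cR$ is norm continuous on it.

\begin{lemma}[square-integrable sources]\label{lem:L2}
If \eqref{eq:weak} is well posed, then any $f\in L^2(\Omega_R)$ satisfies $\|\cR f\|\le2\|f\|_0+2\|\cR f\|_0$. Moreover, $\|\cR\|\le\CN\le6+4\|\cR\|$.
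\end{lemma}
\begin{proof}
For $u=\cN F$, \eqref{eq:plus} gives $\|u\|^2\le\sqrt2\|F\|\|u\|+2\sqrt2\|u\|_0^2$ and so $\|u\|\le2\|F\|+2\|u\|_0$. This proves the first claim, $\|\cN\iota^*\|\le2+2\|\cR\|$, and $\CN\le2+2\|\iota\cN\|$. Complex conjugation and \eqref{eq:L} show $\|\iota\cN\|=\|\cN^*\iota^*\|=\|\cN\iota^*\|$. Finally, $\|\cR\|\le\CN$ because $\|\iota\|\le1$.
\end{proof}

\subsection{Cauchy traces and the transmission problem}

The space $\UU\coloneqq\{v\in\HH:Lv\in Y\}$ consists of the functions that solve the homogeneous Helmholtz equation in each $G_j$ and satisfy $\partial_rv=\DtN(s)v$ on $S_R$. The multi-trace space, the single-trace space, and the Cauchy trace are
\[
\XX\coloneqq Y\times Y,\qquad\Xo\coloneqq(Y\cap V)\times V^\perp,\qquad
\tr v\coloneqq(Pv,Lv)\in\XX\quad\text{for }v\in\UU,
\]
with the norm $\|\bg\|^2\coloneqq\|g_\rD\|^2+\|g_\rN\|^2$ for $\bg=(g_\rD,g_\rN)$.

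For finite Lipschitz partitions these are the usual objects. Indeed, $\HH_\circ$ is then the kernel of the Dirichlet traces, so $Y\cong\HH/\HH_\circ$ is $\prod_jH^{1/2}(\partial\Omega_j)$ with a minimal extension norm. The Riesz map identifies the second copy of $Y$ with $\prod_jH^{-1/2}(\partial\Omega_j)$, and Green's formula identifies $Lv$ with the conormal traces of $v$. The space $V^\perp$ consists of the Neumann data that annihilate the traces of $V$. These are the normal traces of $H_{\Gamma_\rN}(\Omega,\Div)$, cf.\ Step~2 in the proof of \cite[Thm.~5.1]{GHS}.

Given $\bg\in\XX$, the transmission problem seeks
\begin{equation}\label{eq:TP}
u\in\UU\qquad\text{with}\qquad\tr u-\bg\in\Xo.
\end{equation}
If it has exactly one solution for every $\bg$, let $\CT(s)$ be the least constant with
\[
\|u\|\le\CT(s)\dist(\bg,\Xo)\qquad\text{for all }\bg\in\XX.
\]
Otherwise set $\CT(s)\coloneqq\infty$. Problem \eqref{eq:TP} means $u-g_\rD\in V$ and $Lu-g_\rN\in V^\perp$; the latter implies $u\in\UU$. Hence it is the equation
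\begin{equation}\label{eq:T}
Tu=y\qquad\text{with}\qquad T\coloneqq I-Q+QL,\quad y\coloneqq(I-Q)g_\rD+Qg_\rN
\end{equation}
in $\HH$. By \eqref{eq:Y}, $y$ ranges over all of $Y$ and $\|y\|=\dist(\bg,\Xo)$. The operator $T$ is block triangular on $V\oplus V^\perp$ with the diagonal blocks $QL|_V$ and $I$. It is therefore bijective if and only if \eqref{eq:weak} is well posed.

\begin{lemma}[duality]\label{lem:dual}
If \eqref{eq:weak} is well posed, then $\CT$ is the least constant with
\[
\|Pu\|^2+\|Lu-F\|^2\le\CT^2\|F\|^2\qquad\text{for all }F\in\HH\text{ and }u\coloneqq\cN QF.
\]
Here $Lu-F\in V^\perp\subset Y$.
\end{lemma}
\begin{proof}
The last claim is $QLu=QF$. By \eqref{eq:L}, $T'\coloneqq I-Q+LQ$ is the complex conjugate of $T^*$. Hence $\CT=\|T^{-1}P\|=\|P(T')^{-1}\|$. The function $w\coloneqq u+(F-Lu)$ satisfies $Qw=u$ and so $T'w=F$. Finally, $Pw=Pu+(F-Lu)$ is an orthogonal sum because $Pu\in V$.
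\end{proof}

\section{Potential operators without uniqueness assumptions}\label{sec:pot}

The potentials in \cite{GHS} continue the coefficients from $\Omega_j$ to a lossless medium in $\R^n$, for which uniqueness has to be assumed. Here the complement of $\Omega_j$ is replaced by a second copy of $G_j$ with the absorbing form $\theta(\cdot,\cdot)$. Solutions on the copies are the elements $w\in Y$, with Neumann trace $\theta w$. The jump conditions $Pu-w=g_\rD$ and $Lu+\theta w=g_\rN$ reduce to
\begin{equation}\label{eq:pot}
\boxed{(L+\theta P)u=g_\rN+\theta g_\rD.}
\end{equation}
Let $Z\coloneqq\{v\in\UU:\tr v=0\}$ denote the space of \emph{hidden modes}.

\begin{lemma}[local problems]\label{lem:local}
The operator $B\coloneqq L+\theta P$ is Fredholm of index zero on $\HH$. Its kernel is $Z$ and its range contains $Y$.
\end{lemma}
\begin{proof}
Any $v\in\HH$ satisfies $\Re(Bv,v)\ge\|v\|_{\Omega_R}^2-2\|v\|_0^2$ by \eqref{eq:zeta}, and
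\begin{equation}\label{eq:absorb}
\Re\big(\bar\theta(Bv,v)\big)\ge\|Pv\|^2
\end{equation}
by \eqref{eq:L}. Since $\|v\|_0^2\le2\|Pv\|^2+2\|(I-P)v\|_0^2$, it follows that
\[
\Re\big((1+4\bar\theta)(Bv,v)\big)\ge\|v\|_{\Omega_R}^2-4\|(I-P)v\|_0^2.
\]
The norms $\|\cdot\|_{\Omega_R}$ and $\|\cdot\|$ are equivalent, and $I-P:\HH\to\HH_\circ\subset L^2(\Omega_R)$ is compact. Hence $B$ is Fredholm of index zero. By \eqref{eq:absorb}, $P$ vanishes on $\ker B$ and on $\ker B^*$. Thus $\ker B=Z$, and the range $(\ker B^*)^\perp$ contains $Y$.
\end{proof}

The \emph{potential} $\cG\bg$ of $\bg\in\XX$ is the unique solution $u\in Z^\perp$ to \eqref{eq:pot}. It belongs to $\UU$. The operator $\cG$ is bounded and block diagonal, and its $j$-th block involves the coefficients on $\Omega_j$ only. In the notation of layer potentials, $\cG\bg=\mathcal Sg_\rN-\mathcal Dg_\rD$. The \emph{Calder\'on operator} is $\mathsf C\coloneqq\tr\cG-\frac12$. By \eqref{eq:pot},
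\begin{equation}\label{eq:A}
\mathsf A\bg\coloneqq(\mathsf C-\tfrac12)\bg=\big(\rho(\bg),-\theta\rho(\bg)\big)
\qquad\text{with}\qquad\rho(\bg)\coloneqq P\cG\bg-g_\rD\in Y.
\end{equation}

\begin{lemma}[representation formula and Calder\'on identity]\label{lem:cald}
Any $v\in\UU$ satisfies $v-\cG\tr v\in Z$. The operator $\mathsf C+\frac12$ is a projection onto $\tr\UU$ of norm at most $\sqrt2$. In particular, $\ker\mathsf A=\tr\UU$.
\end{lemma}
\begin{proof}
The function $v$ solves \eqref{eq:pot} for $\bg=\tr v$. This proves the first claim and $\tr\cG\tr v=\tr v$. For $u=\cG\bg$, \eqref{eq:L} shows $\Re(Lu,\theta Pu)=\Re(\bar\theta\ell(u,u))\ge0$. Hence
\[
\|\tr u\|^2\le\|Lu+\theta Pu\|^2=\|g_\rN+\theta g_\rD\|^2\le2\|\bg\|^2.\qedhere
\]
\end{proof}

\section{Optimal stability of the skeleton formulations}\label{sec:sie}

The operator $\mathsf A$ leads to three formulations of \eqref{eq:TP} on the skeleton.

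\subsection{Equivalence and the optimal constant}

The multi-trace formulation seeks $\bu_\Sigma\in\XX$ with
\begin{equation}\label{eq:MTF}
\boxed{\mathsf A\bu_\Sigma=0,\qquad\bu_\Sigma-\bg\in\Xo.}
\end{equation}
The single-trace formulation seeks $\bt\in\Xo$ with
\begin{equation}\label{eq:STF}
\boxed{\mathsf A\bt=-\mathsf A\bg.}
\end{equation}
Both depend on $\mathsf A$ only through $\ker\mathsf A=\tr\UU$. They therefore have the same solutions as their counterparts in \cite{GHS} whenever those are defined. The first-kind formulation seeks $\bt\in\Xo$ with
\begin{equation}\label{eq:first}
\boxed{\mathsf a(\bt,\bh)=-\mathsf a(\bg,\bh)\qquad\text{for all }\bh\in\Xo,}
\end{equation}
where
\[
\mathsf a(\bg,\bh)\coloneqq\big((\mathsf A\bg)_\rD,\bar\theta h_\rN\big)+\big((\mathsf A\bg)_\rN,\theta h_\rD\big)
=\big(\theta\rho(\bg),h_\rN-\theta h_\rD\big).
\]
This is the usual pairing of $\mathsf A\bg$ with $(\theta h_\rD,\bar\theta h_\rN)$. The phase factors leave $\Xo$ invariant and do not change the problem. Abbreviate
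\[
\Psi(c)\coloneqq\big(c^2+c\sqrt{c^2-1}\big)^{1/2}\le\sqrt2\,c\qquad\text{for }c\ge1.
\]

\begin{theorem}[equivalence and optimal stability]\label{thm:main}
Suppose {\rm(C1)--(C3)} and consider any partition. The problems \eqref{eq:MTF}, \eqref{eq:STF}, and \eqref{eq:first} have the same solutions under the substitution $\bu_\Sigma=\bt+\bg$. The following are equivalent.
\begin{enumerate}[label=(\Alph*)]
\item The Helmholtz problem \eqref{eq:weak} is well posed.
\item The transmission problem \eqref{eq:TP} has exactly one solution for each $\bg\in\XX$.
\item The skeleton equations have exactly one solution for each $\bg\in\XX$, and $Z=\{0\}$.
\end{enumerate}
In this case,
\begin{enumerate}[label=(\roman*)]
\item $u=\cG\bu_\Sigma$, $\bu_\Sigma=\tr u$, and $\bt=\tr u-\bg$,
\item $2^{-1/2}\|\bu_\Sigma\|\le\|u\|\le\Psi(\CN(s))\dist(\bg,\Xo)$,
\item for fixed $\Omega,V,\A,p,R$, and $s$, the supremum of $\CT(s)$ over all partitions equals $\Psi(\CN(s))$. Finite partitions suffice, and finite Lipschitz partitions suffice if $\Omega=\R^n$.
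\end{enumerate}
\end{theorem}
\begin{proof}
The proof has four steps.

\medskip\noindent\emph{Step 1} (equivalences).
By \eqref{eq:Y}, the maps $\bh\mapsto h_\rN\pm\theta h_\rD$ are unitary from $\Xo$ onto $Y$. Hence \eqref{eq:first} means $\rho(\bt+\bg)=0$. By \eqref{eq:A}, this is \eqref{eq:STF} and \eqref{eq:MTF}. By Lemma~\ref{lem:cald}, $\tr$ maps the solutions to \eqref{eq:TP} onto those to \eqref{eq:MTF}, and its fibres are cosets of $Z$. This proves (B)$\Leftrightarrow$(C) and (i).

The implication (A)$\Rightarrow$(B) follows from \eqref{eq:T}. Suppose (B). Then $T$ is injective and its range contains $Y$. Since $Z=\{0\}$, the operator $B$ from Lemma~\ref{lem:local} is bijective. The difference $T-B=(I-Q)(I-L)-\theta P$ maps into $Y$. Hence each $Bw=Tw-(T-B)w$ lies in the range of $T$. Thus $T$ is bijective, which is (A).

\medskip\noindent\emph{Step 2} (upper bound).
The first inequality in (ii) follows from $\|P\|,\|L\|\le1$. For $c\ge1$,
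\begin{equation}\label{eq:psi}
\max_{\alpha,\beta\ge0,\ \alpha^2+\beta^2=1}\Big(c^2\alpha^2+\big(\beta+\alpha\sqrt{c^2-1}\big)^2\Big)=\Psi(c)^2,
\end{equation}
because the matrix of this quadratic form has non-negative entries, trace $2c^2$, and determinant $c^2$. Let $F\in\HH$, $u\coloneqq\cN QF$, $\alpha\coloneqq\|QF\|$, and $\beta\coloneqq\|(I-Q)F\|$. Then $\|Pu\|\le\|u\|\le\CN\alpha$. Since $QLu=QF$,
\[
\|(I-Q)Lu\|^2=\|Lu\|^2-\alpha^2\le(\CN^2-1)\alpha^2,
\]
and so $\|Lu-F\|\le\beta+\alpha(\CN^2-1)^{1/2}$. Lemma~\ref{lem:dual} and \eqref{eq:psi} prove (ii).

\medskip\noindent\emph{Step 3} (fine partitions).
For small $h>0$, take $\Omega_0\coloneqq\{|x|>R-h\}$ and the non-empty intersections of $\Omega\cap B_{R-h}$ with the open cubes of a grid of width $h$. The latter sets are convex if $\Omega=\R^n$. An index $h$ marks the associated objects. We claim
\begin{equation}\label{eq:fine}
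\lim_{h\to0}\|P_hu\|=\lim_{h\to0}\|L_hu\|=\|u\|\qquad\text{for each }u\in V.
\end{equation}
The functions $w_h\coloneqq(I-P_h)u$ are bounded in $V$. Friedrichs inequalities on the cubes and on the shell $G_0$ give $\|w_h\|_0=O(h)$. Hence $w_h\rightharpoonup0$ in $V$ and $\|w_h\|^2=(u,w_h)\to0$. This is the first limit.

For the second, weight the scalar product of $\mathbb K\coloneqq L^2(\Omega_R)^n\times L^2(\Omega_R)\times H^{1/2}(S_R)$ by $\A$, $|s|^2p$, and $|\zeta_m|$. Then $Jv\coloneqq(\nabla v,v,v|_{S_R})$ is an isometry from $\HH_h$ into $\mathbb K$. The triple
\[
U\coloneqq\Big(\nabla u,\ \theta^2u,\ \sum\nolimits_me^{\ii\arg\zeta_m}\Pi_mu\Big)
\]
satisfies $\|U\|_{\mathbb K}=\|u\|$ and $\ell(u,v)=(U,Jv)_{\mathbb K}$. Let $0\ne W=(\mathbf q,w,\varphi)\in\mathbb K$ consist of restrictions of smooth functions on $\R^n$. Define $v_h\in\HH_h$ by $v_h(x)\coloneqq w(x_j)+\mathbf q(x_j)\cdot(x-x_j)$ on the subdomain in the cube with centre $x_j$, and by $v_h(x)\coloneqq\varphi(Rx/|x|)$ on $G_0$. Then $Jv_h\to W$, and so
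\[
\liminf_{h\to0}\|L_hu\|\ge|(U,W)_{\mathbb K}|/\|W\|_{\mathbb K}.
\]
Such triples $W$ are dense in $\mathbb K$. This and $\|L_h\|\le1$ prove \eqref{eq:fine}.

\medskip\noindent\emph{Step 4} (lower bound).
Let $F_0\in V$ with $\|F_0\|=1$, and set $u\coloneqq\cN F_0$ and $c\coloneqq\|u\|$. Write $L_hu=F_0+\lambda_he_h$ with $\lambda_h\ge0$ and a unit vector $e_h\in\HH_h$ orthogonal to $V$. By \eqref{eq:fine}, $\lambda_h^2\to c^2-1$. For $\alpha,\beta$ as in \eqref{eq:psi}, Lemma~\ref{lem:dual} with the unit vector $F\coloneqq\alpha F_0-\beta e_h$ gives
\[
C_{\mathrm T,h}^2\ge\alpha^2\|P_hu\|^2+(\beta+\alpha\lambda_h)^2\longrightarrow c^2\alpha^2+\big(\beta+\alpha\sqrt{c^2-1}\big)^2.
\]
Since $c$ can be arbitrarily close to $\CN$, \eqref{eq:psi} proves (iii).
\end{proof}

\begin{remark}[comparison with \cite{GHS}]
Let $\|v\|_{1,s}^2\coloneqq\|\nabla v\|_{L^2}^2+|s|^2\|v\|_{L^2}^2$, and let $\CN'$ be the constant of \cite{GHS}, which refers to this norm. Lemma~\ref{lem:L2} gives $\CN\le6+4p_{\max}\CN'$. The continuity estimate for $\DtN$ in \cite[Sec.~3.2]{GS} gives $\|v\|_{1,s}\lesssim\|v\|\lesssim\max\{1,|s|^{-1}\}\|v\|_{1,s}$, with constants that depend on the coefficient bounds and the geometry. Hence (ii) implies \eqref{eq:old}. The geometric and low-frequency factors in \eqref{eq:old} arise only in this change of norms.
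\end{remark}

\begin{remark}[hidden modes]
The auxiliary hypothesis \cite[Assumption~4.1]{GHS} implies $Z=\{0\}$, because each component of a hidden mode extends by zero to a full-space solution. The condition $Z=\{0\}$ cannot be dropped from (C). For $n\ge3$, Filonov \cite{Fil} constructs a uniformly elliptic $\A$, a number $k>0$, and a compactly supported $z\ne0$ with $-\Div(\A\nabla z)=k^2z$. Take $\Omega=\R^n$, $p=1$, $s=\ii k$, a ball $\Omega_1\supset\supp z$, and redefine $\A\coloneqq\mathbb I$ on its exterior $\Omega_0$. Then (A) fails.

Any $w\in\ker T$ satisfies $\Im\ell(w,w)=0$. It therefore vanishes on $S_R$ by \eqref{eq:zeta}, and on $G_0$ by analyticity. Hence $\ker T=Z$. If $T'w=0$, then $Qw\in\ker T=Z$ and so $w=Qw\in Z$. Thus $\ker T^*\perp Y$. As $V=H^1(B_R)$ embeds compactly into $L^2$, $T$ is Fredholm and its range contains $Y$. So \eqref{eq:TP} is solvable for every $\bg$, uniquely up to $Z$, and the skeleton equations are uniquely solvable.
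\end{remark}

\subsection{The first-kind formulation}

Let $\CS(s)$ be the least constant with $\|\bt\|\le\CS(s)\|\rho(\bt)\|$ for all $\bt\in\Xo$. It is the reciprocal of the inf-sup constant of $\mathsf a$ on $\Xo$. For the present potentials, the G\r arding inequality of \cite[Lem.~5.5]{GHS} improves to coercivity.

\begin{theorem}[coercivity and Galerkin stability]\label{thm:first}
If \eqref{eq:weak} is well posed, then $\CS\le1+\sqrt2\,\CT\le1+2\CN$, and all $\bt,\bh\in\Xo$ satisfy
\[
|\mathsf a(\bt,\bh)|\le\|\bt\|\,\|\bh\|,\qquad\Re\mathsf a(\bt,\bt)\ge\|\rho(\bt)\|^2\ge(1+2\CN)^{-2}\|\bt\|^2.
\]
The solution $\bt$ to \eqref{eq:first} has a unique Galerkin approximation $\bt_*$ in every closed subspace $\mathbf X_*\subset\Xo$, and
\[
\|\bt-\bt_*\|\le\CS\dist(\bt,\mathbf X_*),\qquad\|u-\cG(\bt_*+\bg)\|\le\CT\dist(\bt,\mathbf X_*).
\]
\end{theorem}
\begin{proof}
Let $\bt\in\Xo$, $v\coloneqq\cG\bt$, $\rho\coloneqq\rho(\bt)$, and $w\coloneqq t_\rN-\theta t_\rD$. Then $\|Lv+\theta Pv\|=\|\bt\|=\|w\|$ by \eqref{eq:pot}, and $Lv-\theta Pv=w-2\theta\rho$ by \eqref{eq:A}. Hence
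\[
0\le4\Re\big(\bar\theta\ell(v,v)\big)=\|w\|^2-\|w-2\theta\rho\|^2=4\Re\mathsf a(\bt,\bt)-4\|\rho\|^2.
\]
Since $|\mathsf a(\bt,\bh)|\le\|\rho\|\|\bh\|$, this also gives $\|\rho\|\le\|\bt\|$ and the continuity.

Because $\tr v=\bt+\mathsf A\bt$, the function $v$ solves \eqref{eq:TP} with the data $\mathsf A\bt$. By \eqref{eq:Y} and \eqref{eq:A}, the components of $\mathsf A\bt$ in $\Xo$ and $\Xo^\perp$ both have norm $\|\rho\|$. Therefore
\begin{equation}\label{eq:CS}
\|v\|\le\CT\|\rho\|,\qquad\|\bt\|\le\|\tr v\|+\|\rho\|\le(1+\sqrt2\,\CT)\|\rho\|.
\end{equation}
The Lax--Milgram lemma provides $\bt_*$. The error $\boldsymbol e\coloneqq\bt-\bt_*$ and any $\bh\in\mathbf X_*$ satisfy
\[
\|\rho(\boldsymbol e)\|^2\le\Re\mathsf a(\boldsymbol e,\boldsymbol e)=\Re\mathsf a(\boldsymbol e,\bt-\bh)\le\|\rho(\boldsymbol e)\|\,\|\bt-\bh\|.
\]
This and \eqref{eq:CS} for $\boldsymbol e$ prove the error estimates.
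\end{proof}

\section{Converse stability estimates}\label{sec:conv}

This section controls $\CN$ by $\CT$ for a fixed partition. Throughout,
\[
s=\ii k,\qquad kR\ge1,\qquad\cO\cup(\R^n\setminus\Omega_0)\subset B_{R/2}.
\]
Set $\Omega_{\mathrm{int}}\coloneqq\Omega\setminus\Omega_0$ and $\mathcal W(k,K)\coloneqq\{\kappa\in\R:|\kappa-k|\le k/K^2\}$ for $K\ge2$. Except in Subsection~\ref{sub:sharp}, $C$ denotes generic constants that depend only on $n$.

\begin{theorem}[converse stability]\label{thm:converse}
Suppose that $K\ge2$ and $\CT(\ii\kappa)\le K$ for all $\kappa\in\mathcal W(k,K)$. Then
\begin{enumerate}[label=(\roman*)]
\item $\|\cR(\ii k)\one_{\Omega_{\mathrm{int}}}\|\le CK^2$,
\item $\CN(\ii k)\le C(R/d)^2K^2$ if $\cO\ne\emptyset$ and $d\coloneqq\dist(\cO,\Omega_0)>0$,
\item $\CN(\ii k)\le CK(K+kR)$ if $\A=\mathbb I$ and $p=1$ in $\Omega_0$.
\end{enumerate}
\end{theorem}

The power radiated by a source in $\Omega_{\mathrm{int}}$ crosses the skeleton, so $\CT^2$ controls $\Im\cR$ on $\Omega_{\mathrm{int}}$. The main work is to pass from $\Im\cR$ to $\cR$ without any loss.

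\subsection{From radiated power to the resolvent}

The flux of a radiating solution $v$ outside $B_R$ is
\[
\Phi(v)\coloneqq-\Im\int_{S_r}\bar v\,\partial_rv=\sum_m\Im\zeta_m\,\|\Pi_mv\|^2_{L^2(S_R)}\ge0\qquad\text{for any }r\ge R.
\]
The function $u=\cR(\ii k)f$ is always continued to $\Omega$ as a radiating solution. It satisfies
\begin{equation}\label{eq:flux}
\Phi(u)=\Im\ell(u,u)=\Im(f,u)_0.
\end{equation}
The next lemma is classical \cite{ML,CM}; its short proof covers all dimensions. Let $\nabla_S$ be the tangential gradient on spheres, and set $\mathcal Mv\coloneqq2x\cdot\nabla v+(n-1)v$ and
\[
M_v(r)\coloneqq\int_{S_r}\Big(r\big(|\partial_rv|^2-|\nabla_Sv|^2+k^2|v|^2\big)+(n-1)\Re(\bar v\,\partial_rv)\Big).
\]

\begin{lemma}[Morawetz identity]\label{lem:mor}
Let $v\in H^2_{\mathrm{loc}}(\R^n)$ be radiating, and let $q\coloneqq-\Delta v-k^2v$ vanish outside $B_R$. Then
\begin{equation}\label{eq:mor}
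\int_{B_r}\big(|\nabla v|^2+k^2|v|^2\big)\dx=M_v(r)+\Re\int_{B_r}\bar q\,\mathcal Mv\dx\qquad\text{for }r>0,
\end{equation}
and $M_v(r)\le2kr\,\Phi(v)$ for $r\ge R$.
\end{lemma}
\begin{proof}
Integration by parts in the last integral gives \eqref{eq:mor}. For $r\ge R$,
\[
M_v(r)-2kr\Phi(v)=\int_{S_r}\Big(r|\partial_rv+\ii kv|^2-r|\nabla_Sv|^2+(n-1)\Re\big(\bar v(\partial_rv+\ii kv)\big)\Big).
\]
By the far-field expansion, $v=O(r^{(1-n)/2})$, while $\partial_rv+\ii kv$ and $\nabla_Sv$ are $O(r^{-(n+1)/2})$. So the displayed quantity tends to zero as $r\to\infty$. By \eqref{eq:mor}, its derivative is $\int_{S_r}(|\nabla v|^2+k^2|v|^2)-2k\Phi(v)\ge0$. Hence it is non-positive.
\end{proof}

Let the index ``free'' refer to the well-posed problem with $\Omega=\R^n$, $\A=\mathbb I$, and $p=1$. Lemma~\ref{lem:mor} with $q=k^2f$ and $r=R$, \eqref{eq:flux}, and Lemma~\ref{lem:L2} give
\begin{equation}\label{eq:free}
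\|\cR_{\mathrm{free}}f\|_{B_R}\le(n+3)kR\|f\|_0,\qquad C_{\cN,\mathrm{free}}(\ii k)\le CkR.
\end{equation}

\begin{lemma}[control by the imaginary part]\label{lem:key}
Let $D\subset\Omega_R$ be measurable and $K\ge2$. Suppose for all $\kappa\in\mathcal W(k,K)$ that \eqref{eq:weak} is well posed at $\ii\kappa$ with $\|\one_D\Im\cR(\ii\kappa)\one_D\|\le K^2$. If $u=\cR(\ii k)f$ satisfies $\|\one_Du\|_0\ge\frac12\|u\|_0$, then
\[
\|u\|_0\le\max\{CK^2,kR\}\,\|f\|_0.
\]
The term $kR$ can be omitted if $D\subset B_{R/2}$.
\end{lemma}
\begin{proof}
Normalise $\|f\|_0=1$ and set $\Lambda\coloneqq\|u\|_0$. We may assume $\Lambda\ge1$, and that $\Lambda\ge kR$ or $D\subset B_{R/2}$. Lemma~\ref{lem:L2} and \eqref{eq:flux} give $\|u\|\le4\Lambda$ and $\Phi(u)\le\Lambda$. Fix $\chi\in C_c^\infty(B_1;[0,1])$ with $\chi=1$ on $B_{1/2}$, and set $\chi_r\coloneqq\chi(\cdot/r)$.

\medskip\noindent\emph{Step 1} finds a radius $R'\ge R$ with
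\begin{equation}\label{eq:radius}
kR'\ge\Lambda,\qquad\chi_{R'}=1\ \text{on }D,\qquad\|u\|_{\Omega\cap B_{R'}}\le C\Lambda.
\end{equation}
If $\Lambda<kR$, then $D\subset B_{R/2}$ and $R'\coloneqq R$ works. Otherwise take $R'\coloneqq2\Lambda/k\ge2R$. Apply Lemma~\ref{lem:mor} to $v\coloneqq(1-\chi_R)u$, for which
\[
q=(1-\chi_R)k^2f+2\nabla\chi_R\cdot\nabla u+u\Delta\chi_R.
\]
Since $1\le kR\le\Lambda$, we have $\|q\|_{L^2}\le k+C\Lambda/R\le C\Lambda/R$ and $\|\mathcal Mv\|_{L^2(B_R)}\le CR\Lambda$. Hence
\[
\int_{B_{R'}}\big(|\nabla v|^2+k^2|v|^2\big)\dx\le2kR'\Lambda+C\Lambda^2\le C\Lambda^2.
\]
As $u=v$ outside $B_R$, this proves \eqref{eq:radius}.

\medskip\noindent\emph{Step 2} constructs a quasimode. Extend $\|\cdot\|_0$ to $L^2(\Omega)$ by the same formula. Let $\mathcal H=-p^{-1}\Div(\A\nabla\,\cdot)$ be the self-adjoint operator on this space with form domain $\{v\in H^1(\Omega):v|_{\Omega_R}\in V\}$. The cut-off $\chi_{R'}$ equals one near $\cO$. Hence $w\coloneqq\chi_{R'}u$ lies in the domain of $\mathcal H$, and
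\[
(k^{-2}\mathcal H-1)w=\chi_{R'}f-k^{-2}\big(2\nabla\chi_{R'}\cdot\nabla u+u\Delta\chi_{R'}\big).
\]
By \eqref{eq:radius}, the right-hand side has norm at most $1+C\Lambda/(kR')\le C$. So there is $c_1=c_1(n)\ge1$ with
\begin{equation}\label{eq:quasi}
\|(k^{-2}\mathcal H-1)w\|_0\le c_1,\qquad\|w\|_0\le c_1\Lambda,\qquad\|\one_Dw\|_0\ge\Lambda/2.
\end{equation}

\medskip\noindent\emph{Step 3} applies the spectral theorem. Set $\delta\coloneqq4c_1/\Lambda$. We may assume $\delta\le K^{-2}\le1/4$, since otherwise $\Lambda\le4c_1K^2$. Let $\mathsf E$ be the spectral projection of $\mathcal H$ for the open interval $\mathcal I\coloneqq((1-\delta)k^2,(1+\delta)k^2)$. By \eqref{eq:quasi}, $\|w-\mathsf Ew\|_0\le c_1/\delta=\Lambda/4$. Hence $\|\one_D\mathsf Ew\|_0\ge\Lambda/4$ and
\[
\|\one_D\mathsf E\one_D\|=\|\one_D\mathsf E\|^2\ge(4c_1)^{-2}.
\]
For $\Re z>0$, radiating solutions belong to $H^1(\Omega)$, so $\cR(z)=|z|^2\one_{\Omega_R}(\mathcal H+z^2)^{-1}\one_{\Omega_R}$. Any $\lambda\in\overline{\mathcal I}$ satisfies $\sqrt\lambda\in\mathcal W(k,K)$. By the continuity of $\cR$,
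\[
\one_D(\mathcal H-\lambda+\ii\varepsilon)^{-1}\one_D\longrightarrow\lambda^{-1}\one_D\cR(\ii\sqrt\lambda)\one_D\qquad\text{as }\varepsilon\downarrow0,
\]
in norm and uniformly in $\lambda\in\overline{\mathcal I}$. Stone's formula \cite[Thm.~VII.13]{RS} therefore gives
\[
\|\one_D\mathsf E\one_D\|\le\frac1\pi\int_{\mathcal I}\|\one_D\Im\cR(\ii\sqrt\lambda)\one_D\|\,\frac{\mathrm d\lambda}{\lambda}
\le\frac{K^2}\pi\,\frac{2\delta}{1-\delta}\le\delta K^2.
\]
The two bounds for $\|\one_D\mathsf E\one_D\|$ imply $\Lambda\le64c_1^3K^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
By Theorem~\ref{thm:main}, \eqref{eq:weak} is well posed at $\ii\kappa$ for every $\kappa\in\mathcal W(k,K)$. For such $\kappa$ and $f\in L^2(\Omega_R)$, let $F\in\HH$ represent $(f,\cdot)_0$ on $\HH$. Then $\|F\|\le\|f\|_0$, and $u\coloneqq\cR(\ii\kappa)f=\cN QF$ satisfies
\begin{equation}\label{eq:traces}
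\|Pu\|^2+\|Lu-F\|^2\le\CT(\ii\kappa)^2\|f\|_0^2\le K^2\|f\|_0^2
\end{equation}
by Lemma~\ref{lem:dual}. Write $u^{\mathrm e}\coloneqq\one_{G_0}u\in\HH$ and $D\coloneqq\Omega_{\mathrm{int}}\subset B_{R/2}$.

\medskip\noindent\emph{Step 1} proves (i). Suppose $f=0$ on $G_0$. Then $F=0$ on $G_0$. Since $P$ and $L$ are block diagonal, $Lu^{\mathrm e}=\one_{G_0}(Lu-F)\in Y$. Hence $u^{\mathrm e}\in\UU$, and \eqref{eq:traces} gives $\|\tr u^{\mathrm e}\|\le K\|f\|_0$. Only the term on $S_R$ contributes to $\Im\ell(u,u)$, so
\[
|\Im(f,u)_0|=|\Im\ell(u^{\mathrm e},u^{\mathrm e})|=|\Im(Lu^{\mathrm e},Pu^{\mathrm e})|\le\tfrac12K^2\|f\|_0^2.
\]
Thus $\|\one_D\Im\cR(\ii\kappa)\one_D\|\le K^2$ on the window. From now on let $\kappa=k$. For any $f\in L^2(\Omega_R)$, one of $\|\one_Du\|_0$ and $\|u^{\mathrm e}\|_0$ is at least $\frac12\|u\|_0$. Lemma~\ref{lem:key} therefore shows
\begin{equation}\label{eq:split}
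\|u\|_0\le CK^2\|f\|_0+2\|u^{\mathrm e}\|\qquad\text{for all }f\in L^2(\Omega_R).
\end{equation}
If $f=0$ on $G_0$, then $u^{\mathrm e}$ solves \eqref{eq:TP} with the data $\tr u^{\mathrm e}$. Hence $\|u^{\mathrm e}\|\le K\|\tr u^{\mathrm e}\|\le K^2\|f\|_0$, and (i) follows.

\medskip\noindent\emph{Step 2} proves (ii). The medium is homogeneous in $\{0<\dist(\cdot,\cO)<d\}\subset D$, and $d\le R$. Choose a smooth $\psi$ with values in $[0,1]$ that equals one near $\cO$, vanishes on $\Omega_0$, and satisfies $d|\nabla\psi|+d^2|\Delta\psi|\le C$. If $f$ vanishes outside $G_0$ and $v\coloneqq\cR_{\mathrm{free}}f$, then
\[
\cR f=(1-\psi)v-\cR\tilde f\qquad\text{with}\qquad\tilde f\coloneqq k^{-2}(2\nabla\psi\cdot\nabla v+v\Delta\psi).
\]
The function $\tilde f$ vanishes outside $D$, and $\|\tilde f\|_0\le C(R/d)^2\|f\|_0$ by \eqref{eq:free}. Consequently,
\[
\|\cR\|\le CkR+C(R/d)^2\|\cR\one_D\|.
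\]
To absorb $kR$, choose $x_0$ with $\dist(x_0,\cO)=d/2$ and set $w(x)\coloneqq e^{\ii kx_1}\chi(2(x-x_0)/d)$. Then $w=\cR f$ for $f\coloneqq-k^{-2}\Delta w-w$. This source is supported in $D$ and satisfies
\[
\|f\|_0\le C\big((kd)^{-1}+(kd)^{-2}\big)\|w\|_0\le C(R/d)^2(kR)^{-1}\|w\|_0.
\]
Hence $kR\le C(R/d)^2\|\cR\one_D\|$. Part (i) and Lemma~\ref{lem:L2} now give (ii).

\medskip\noindent\emph{Step 3} proves (iii). Let $f$ be arbitrary, and extend $w\coloneqq(I-P)u^{\mathrm e}\in\HH_\circ$ by zero to $H^1(B_R)$. Since the medium is homogeneous in $G_0$,
\[
\ell_{\mathrm{free}}(w,v)=(Lw,\one_{G_0}v),\qquad\|\one_{G_0}v\|\le\|v\|_{\mathrm{free}}\qquad\text{for all }v\in H^1(B_R).
\]
So $\|w\|\le CkR\|Lw\|$ by \eqref{eq:free}. Moreover, $\|Lw\|\le\|Lu\|+\|Pu\|\le\|F\|+\|Lu-F\|+\|Pu\|$. With \eqref{eq:traces}, this shows
\begin{equation}\label{eq:ext}
\|u^{\mathrm e}\|\le\|w\|+\|Pu\|\le CkR\,(1+\CT(\ii k))\|f\|_0.
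\end{equation}
Now \eqref{eq:split} and Lemma~\ref{lem:L2} give (iii).
\end{proof}

\subsection{Optimality of the exponent}\label{sub:sharp}

A wave trapped deep inside one subdomain has small Cauchy data on the skeleton. This rules out any power below two in Theorem~\ref{thm:converse}.

\begin{theorem}[trapping inside a subdomain]\label{thm:sharp}
Let $\Omega=\R^n$ and $\A=\mathbb I$. There are a smooth radial $p$, a partition into a ball $\Omega_1\supset\cO$ and its exterior, a radius $R$, and a constant $C$ such that
\begin{enumerate}[label=(\roman*)]
\item $\CT(\ii k)^2\le C(\CN(\ii k)+k^2)$ and $\CS(\ii k)\le Ck$ for all $k\ge n$,
\item for each $N$ there are arbitrarily large $k$ and $K\ge k^N$ with $\CT(\ii\kappa)\le K$ for all $\kappa\in\mathcal W(k,K)$ and $\CN(\ii k)\ge K^2/C$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose a smooth radial $p>0$ with $\supp(1-p)\subset B_1$ and $0<r_1<r_2<1$ such that the maximum of $r^2p(r)$ on $[r_1,r_2]$ exceeds its values at $r_1$ and $r_2$. Set
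\[
\mu\coloneqq\max\{1,2\|p-1+x\cdot\nabla p\|_{L^\infty}\},\qquad R_1\coloneqq4\sqrt\mu,\qquad\Omega_1\coloneqq B_{R_1},\qquad R\coloneqq4R_1.
\]
Problem \eqref{eq:weak} is well posed for all $k$ by unique continuation \cite[Lem.~3.3, Thm.~3.4]{GHS}. Constants in this proof may depend on $p$.

\medskip\noindent\emph{Step 1} proves for $u=\cR(\ii k)f$ and the layer $\omega\coloneqq\{x:||x|-R_1|<1/k\}$ that
\begin{equation}\label{eq:layer}
\|u\|_\omega^2\le C\Phi(u)+Ck^2\|f\|_0^2.
\end{equation}
The decomposition into spherical harmonics commutes with $\cR$, and all terms in \eqref{eq:layer} are additive under it. So two cases suffice.

Suppose first that only degrees with $m(m+n-2)>\mu k^2$ occur. Then $\mu k^2\|u\|^2_{L^2(B_1)}\le\|\nabla u\|^2_{L^2(B_1)}$. Apply Lemma~\ref{lem:mor} with $q=k^2pf+k^2(p-1)u$ and $r=R$. An integration by parts gives
\[
\Re\int k^2(p-1)\bar u\,\mathcal Mu\dx=-k^2\int(p-1+x\cdot\nabla p)|u|^2\dx\le\tfrac12\|\nabla u\|^2_{L^2(B_1)}.
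\]
This term can be absorbed. With \eqref{eq:flux}, we obtain $\|u\|_{B_R}\le Ck\|f\|_0$ and so \eqref{eq:layer}.

Suppose next that only degrees with $m(m+n-2)\le\mu k^2$ occur, and let $R_1/2\le r\le R$. Then $\int_{S_r}|\nabla_Su|^2\le\frac14k^2\int_{S_r}|u|^2$ and
\[
M_u(r)\ge\Big(\frac{3r}4-\frac{n-1}{2k}\Big)\int_{S_r}\big(|\partial_ru|^2+k^2|u|^2\big).
\]
Hence $e(r)\coloneqq\int_{S_r}(|\nabla u|^2+k^2|u|^2)\le CM_u(r)$. Let $e_*$ be the maximum of $e$ on $[R_1/2,R]$. The difference of \eqref{eq:mor} for $R$ and $r$ shows $M_u(r)\le2kR\Phi(u)+Ck\|f\|_0\sqrt{e_*}$. Therefore $e_*\le Ck\Phi(u)+Ck^2\|f\|_0^2$. Since $\|u\|_\omega^2\le2e_*/k$, \eqref{eq:layer} follows.

\medskip\noindent\emph{Step 2} proves (i). By \eqref{eq:flux} and \eqref{eq:layer}, $\|\one_\omega\cR\|^2\le C(\CN+k^2)$. Complex conjugation gives $\|\cR\one_\omega\|=\|\one_\omega\cR\|$. For $f$ supported in $\omega$, Lemma~\ref{lem:L2} and \eqref{eq:layer} with $\Phi(u)\le\|f\|_0\|u\|_\omega$ thus yield
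\begin{equation}\label{eq:layer2}
\|\cR f\|^2\le C(\CN+k^2)\|f\|_0^2,\qquad\|\cR f\|_\omega\le Ck\|f\|_0.
\end{equation}
Given $\bg\in\XX$, \eqref{eq:plus} and the Lax--Milgram lemma provide $u_+\in(I-Q)g_\rD+V$ with $\ell_+(u_+,v)=(Qg_\rN,v)$ for all $v\in V$ and $\|u_+\|\le C\dist(\bg,\Xo)$. This function has the prescribed jumps on $\Sigma=S_{R_1}$ and solves $\Delta u_+=k^2u_+$ in $\omega\setminus\Sigma$. Take $\psi\in C_c^\infty(\omega;[0,1])$ with $\psi=1$ near $\Sigma$, $|\nabla\psi|\le Ck$, and $|\Delta\psi|\le Ck^2$. The solution to \eqref{eq:TP} is
\[
u=\psi u_++\cR f\qquad\text{with}\qquad f\coloneqq2\psi u_++k^{-2}(2\nabla\psi\cdot\nabla u_++u_+\Delta\psi),
\]
and $\|f\|_0\le C\|u_+\|$. So \eqref{eq:layer2} gives the bound for $\CT$. Since $(1-\psi)\HH\subset\HH_\circ$, we have $Pu=P(\psi u)$ and $(Lu,v)=\ell(u,\psi v)$ for all $v\in\HH$. Hence
\[
\|\tr u\|\le C\|u\|_\omega\le Ck\dist(\bg,\Xo).
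\]
For $\bg=\mathsf A\bt$ with $\bt\in\Xo$, this and \eqref{eq:CS} give $\CS\le Ck$.

\medskip\noindent\emph{Step 3} recalls why $\CN$ has no polynomial bound, cf.\ \cite{Ral}. Fix a spherical harmonic of degree $m$ and consider its products with radial functions. In this class, let $(k_m^2,w)$ be the first Dirichlet eigenpair of $-\Delta w=k_m^2pw$ on $\{r_1<|x|<r_2\}$ with $\|w\|_{L^2}=1$. The Rayleigh quotient shows $m(m+n-2)/k_m^2\to\max_{[r_1,r_2]}r^2p$. Hence $m(m+n-2)r^{-2}-k_m^2p\ge ck_m^2$ for large $m$, some $c>0$, and $r$ in a fixed neighbourhood of $\{r_1,r_2\}$. For a radial cut-off $\eta$ supported there, the test function $\eta^2w$ gives
\[
\|\partial_r(\eta w)\|_{L^2}^2+ck_m^2\|\eta w\|_{L^2}^2\le\|w\nabla\eta\|_{L^2}^2.
\]
Iteration with nested cut-offs shows that $w$ and $\partial_rw$ are $O(k_m^{-N})$ in $L^2$ of a fixed smaller neighbourhood, for every $N$. A radial cut-off there yields a compactly supported $\tilde w$ with $\|\tilde w\|_{L^2}\to1$ and $\|\Delta\tilde w+k_m^2p\tilde w\|_{L^2}=O(k_m^{-N})$. So $k_m^{-N}\CN(\ii k_m)\to\infty$ for every $N$.

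\medskip\noindent\emph{Step 4} proves (ii). Start from $k=k_m$ with $m$ large. As long as there is $\kappa$ with $|\kappa-k|\le k/\CN(\ii k)$ and $\CN(\ii\kappa)>2\CN(\ii k)$, replace $k$ by $\kappa$. The relative steps add up to at most $2/\CN(\ii k_m)$, so $k$ stays in $[k_m/2,2k_m]$. Since $\CN$ is bounded there, the process stops. At the final $k$, part (i) and $\CN(\ii k)\ge\CN(\ii k_m)\ge k_m^2$ give
\[
\CT(\ii\kappa)^2\le C\,\CN(\ii k)\eqqcolon K^2\qquad\text{for }|\kappa-k|\le k/\CN(\ii k),
\]
with $C\ge1$. This interval contains $\mathcal W(k,K)$, and $K\ge k^N$ for large $m$ by Step~3.
\end{proof}

\begin{remark}[range of exponents]
The opposite extreme also occurs for a fixed partition. For an obstacle in a homogeneous medium and $\Omega_0=\Omega$, \eqref{eq:ext} gives $\CN\le CkR(1+\CT)$ at each frequency. For suitable cavities, $\CN$ grows exponentially along a sequence \cite{BCGLL}. Hence neither exponent in $\CT\lesssim\CN$ and $\CN\lesssim\sup\CT^2$ can be lowered, even at the cost of powers of $k$. If $\Omega_0$ touches the scatterer, Theorem~\ref{thm:converse}(iii) has the optimal form for $K\ge kR$. We do not know whether its term $kRK$ is needed for smaller $K$.
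\end{remark}

\subsection{Incident waves}

The data of a scattering problem come from an incident wave, and for such data the exponent does not depend on the medium. For $\varphi\in L^2(S_1)$ and $\nu=m+n/2-1$, consider the Herglotz wave
\[
u_{\mathrm{inc}}(r\xi)\coloneqq r^{1-n/2}\sum_mJ_\nu(kr)\,(\Pi_m\varphi)(\xi)\qquad\text{for }\xi\in S_1.
\]
Its incoming part carries the flux $\Phi_{\mathrm{inc}}\coloneqq\|\varphi\|^2_{L^2(S_1)}/(2\pi)$. The total field $u\in V$ solves
\begin{equation}\label{eq:tot}
\ell(u,v)=\int_{S_R}\bar v\,(\partial_r-\DtN(\ii k))u_{\mathrm{inc}}\qquad\text{for all }v\in V.
\end{equation}
Let $C_{\mathrm{inc}}(k)$ be the least constant with $\|u\|\le C_{\mathrm{inc}}(k)\Phi_{\mathrm{inc}}^{1/2}$ for all $\varphi$, and set $C_{\mathrm{inc}}(k)\coloneqq\infty$ if \eqref{eq:weak} is not well posed.

\begin{theorem}[square-root law]\label{thm:inc}
It holds $C_{\mathrm{inc}}(k)\le2\,\CN(\ii k)^{1/2}$. Conversely, if $K\ge2$ and $C_{\mathrm{inc}}(\kappa)\le K$ for all $\kappa\in\mathcal W(k,K)$, then $\CN(\ii k)\le C(K^2+kR)$.
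\end{theorem}
\begin{proof}
Split $J_\nu=\frac12(H^{(1)}_\nu+H^{(2)}_\nu)$. The second Hankel function is radiating and does not contribute to \eqref{eq:tot}. The first contributes the trace $b_m\coloneqq\frac12R^{1-n/2}H^{(1)}_\nu(kR)\Pi_m\varphi$ with radial derivative $-\bar\zeta_mb_m$. The Wronskian identity gives $\Im\zeta_m=2/(\pi R|H^{(1)}_\nu(kR)|^2)$. Define
\[
\eta\coloneqq\sum_m(\Im\zeta_m)^{1/2}b_m,\qquad\Xi:V\to L^2(S_R),\quad\Xi v\coloneqq\sum_m(\Im\zeta_m)^{1/2}\Pi_mv.
\]
Then $\|\eta\|^2_{L^2(S_R)}=\Phi_{\mathrm{inc}}$, and $\eta$ ranges over all of $L^2(S_R)$. The right-hand side of \eqref{eq:tot} is $2\ii(\eta,\Xi v)_{L^2(S_R)}$, so $u=2\ii\cN\Xi^*\eta$. Since $\Xi^*\Xi=\Im(\cN^{-1})$,
\[
C_{\mathrm{inc}}^2=4\|\cN\Im(\cN^{-1})\cN^*\|=4\|\Im\cN\|.
\]
This lies between $4\|\Im\cR\|$ and $4\CN$. Lemma~\ref{lem:key} with $D=\Omega_R$ and Lemma~\ref{lem:L2} complete the proof.
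\end{proof}

\end{document}
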